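\documentclass{amsart}

\usepackage[left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\N}{\overline{N}}
\newcommand{\z}{\mathcal{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fat}{\mathrm{Fat}_{g,n}}
\DeclareMathOperator{\Aut}{Aut}

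\begin{document}

\title{Lattice points in compactified moduli spaces of curves via Tutte's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do and Norbury showed that their count of lattice points in $\M_{g,n}$ is a quasi-polynomial, with psi-class intersection numbers in top degree and with constant term $\chi(\M_{g,n})$. We give a short proof which assumes nothing about the corresponding count in $\modm_{g,n}$. We apply Tutte's equation to fatgraphs in which a label may be placed on a vertex, at the cost of a factor $\frac12$. Their generating function turns out to be a Laurent polynomial that is odd in each variable. This one fact gives the quasi-polynomiality, the evenness and the meaning of the values at zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

Norbury's count of lattice points in the moduli space of curves $\modm_{g,n}$ \cite{NorCou} was extended to the Deligne--Mumford compactification $\M_{g,n}$ by Do and Norbury \cite{DNoCou}. We begin with their construction. Call $(g,n)$ \emph{stable} if $n\geq1$ and $2g-2+n>0$. For such a pair and a vector $\bb=(b_1,\ldots,b_n)$ of positive integers, let $\overline{\z}_{g,n}(\bb)\subset\M_{g,n}$ be the locus of stable curves $(\Sigma,p_1,\ldots,p_n)$ that admit a morphism $f:\Sigma\to\bp^1$ with the properties below.
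\begin{enumerate}
\item[(C1)] Over $\bp^1\setminus\{0,1,\infty\}$, the morphism $f$ is an unbranched cover.
\item[(C2)] The fibre over $\infty$ is the divisor $b_1p_1+\cdots+b_np_n$, and the fibre over $1$ consists of smooth points of ramification order $2$.
\item[(C3)] No smooth point of $\Sigma$ is a simple zero of $f$.
\end{enumerate}
In particular, $f$ sends every node to $0$.

\begin{definition}
The \emph{compactified lattice point count} is the orbifold Euler characteristic
\[
\N_{g,n}(\bb)=\chi\left(\overline{\z}_{g,n}(\bb)\right).
\]
\end{definition}

By a \emph{quasi-polynomial} we mean a function that agrees with a polynomial in $b_1^2,\ldots,b_n^2$ on each coset of $2\bz^n$. Degrees are measured in these squares. Condition (C2) forces $\deg f=\sum b_i$ to be even, so the count vanishes when $\sum b_i$ is odd, and statements about top degree coefficients refer to the other cosets. Our purpose is to give a short proof of the main theorem of Do and Norbury \cite[Theorem~1]{DNoCou}.

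\begin{theorem} \label{th:main}
Let $(g,n)$ be stable.
\begin{itemize}
\item The function $\N_{g,n}$ is a symmetric quasi-polynomial of degree $3g-3+n$.
\item On every coset with $\sum b_i$ even, the monomial $b_1^{2\alpha_1}\cdots b_n^{2\alpha_n}$ with $\sum\alpha_i=3g-3+n$ has coefficient
\begin{equation} \label{eq:top}
\frac{1}{2^{5g-6+2n}\,\alpha_1!\cdots\alpha_n!}\int_{\M_{g,n}}\psi_1^{\alpha_1}\cdots\psi_n^{\alpha_n}.
\end{equation}
\item The polynomial on the coset $2\bz^n$ has constant term $\chi(\M_{g,n})$.
\end{itemize}
\end{theorem}

A branch of a node behaves like a labeled point with $b_i=0$, so we allow zeros from the start. Write $\bn=\{0,1,2,\ldots\}$. For non-zero $\bb\in\bn^n$, let $\z_{g,n}(\bb)\subset\modm_{g,n}$ be the locus of smooth curves that admit a morphism satisfying (C1), (C2) and
\begin{enumerate}
\item[(C3$^\circ$)] $f$ vanishes at each $p_i$ with $b_i=0$, and has no simple zero at any other point.
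\end{enumerate}
Put $\z_{g,n}(\mathbf 0)=\modm_{g,n}$, which corresponds to the constant morphism $f=0$.

\begin{definition}
For every $\bb\in\bn^n$, let $N_{g,n}(\bb)=\chi\left(\z_{g,n}(\bb)\right)$.
\end{definition}

For positive $b_i$ this is Norbury's count. The substance of Theorem~\ref{th:main} is that the same polynomials continue to count when some or all of the $b_i$ vanish.

\begin{theorem} \label{th:smooth}
For stable $(g,n)$, the function $N_{g,n}$ is a quasi-polynomial on the whole of $\bn^n$. It has degree $3g-3+n$, and its top degree coefficients are given by \eqref{eq:top}.
\end{theorem}

With these definitions, the following formula \cite[Theorem~3]{DNoCou} is immediate from the stratification of $\M_{g,n}$. A vertex $v$ of a dual graph has genus $h(v)$ and valence $n(v)$, and $I(v)$ is the set of labels of its tails. For a set $I$ of labels we write $\bb_I=(b_i)_{i\in I}$, and likewise for other variables.

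\begin{theorem} \label{th:sum}
Summing over the dual graphs $G$ of the strata of $\M_{g,n}$, we have
\begin{equation} \label{eq:sum}
\N_{g,n}(\bb)=\sum_G\frac{1}{|\Aut G|}\prod_{v\in V(G)}N_{h(v),n(v)}(\bb_{I(v)},\mathbf 0).
\end{equation}
\end{theorem}

In the original proof, the content of Theorem~\ref{th:smooth} is assembled in three stages. Quasi-polynomiality for positive $b_i$ comes from two recursions and a weighted Ehrhart reciprocity \cite{NorCou}. String and dilaton equations are then obtained from the Eynard--Orantin topological recursion \cite{NorStr}. A further induction uses these equations to interpret the values at zero \cite{DNoCou}. Bouttier, Guitter and Miermont \cite{BGMEnu} prove quasi-polynomiality, including at zero lengths, for a wider class of maps. They too start from the topological recursion, and then insert boundaries one at a time.

We replace the three stages by one induction, and we have no need for stable fatgraphs. The idea is that halving the term $b=0$ of $\sum_{b\geq0}b^{2k}z^b$ produces an odd polynomial in $t=\frac{1+z}{1-z}$. So we count fatgraphs with a factor $\frac12$ for each labeled vertex, and show that the generating function is a Laurent polynomial which is odd in each $t_i$. Tutte's equation visibly preserves this property.

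\begin{remark}
Most of the ingredients are known. The equation of Lemma~\ref{th:tutte} goes back to Tutte \cite{TutEnu} and Walsh and Lehman \cite{WLeCou}, and solving it through $x=z+z^{-1}$ is standard \cite{EynCou}. Lemma~\ref{th:trees} is the simplest case of the trumpet decomposition in \cite{BGMEnu}. The closest work is that of Mulase and Penkava \cite{MPeTop}, who prove a Laurent polynomial recursion in the variable $-t$ for fatgraphs without labeled vertices. For its relation to Tutte's equation, see \cite{DMSS,MSuSpe}. Section~\ref{sec:coeff} follows ideas of \cite{NorCou,MPeTop}, and the use of the stratification is taken from \cite{DNoCou}. What we add is the treatment of labeled vertices inside Tutte's equation, with the weight that makes the solution odd.
\end{remark}

Besides the Riemann existence theorem and the stratification of $\M_{g,n}$, we quote three classical results. They are Strebel's theorem, the resulting cell decomposition of $\modm_{g,n}$, and Kontsevich's formula for intersection numbers. The original proof also rests on these, and none of them concerns lattice points.

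Section~\ref{sec:fatgraph} expresses $N_{g,n}$ as a count of fatgraphs, and Section~\ref{sec:recursion} contains the induction. Theorem~\ref{th:smooth} is proved in Section~\ref{sec:coeff}, and Theorems~\ref{th:main} and~\ref{th:sum} in Section~\ref{sec:strat}.

\section{Pointed fatgraphs} \label{sec:fatgraph}

A \emph{fatgraph} is a finite connected graph embedded in a closed oriented surface so that the faces are discs. The \emph{perimeter} of a face is the number of edge sides along it, which is also its number of corners. We include the graph with one vertex and no edges on the sphere. Its face has perimeter $0$ and, by convention, one corner. Automorphisms are regarded as permutations of the half-edges, and an automorphism that fixes a corner is trivial.

\begin{definition}
A \emph{pointed fatgraph} of type $(g,n)$ is a fatgraph of genus $g$ in which the labels $1,\ldots,n$ are placed on distinct faces and vertices, with every face receiving a label. Its \emph{perimeter vector} $\bb$ records the perimeters of the faces, with $b_i=0$ when $i$ labels a vertex. It is \emph{pruned} if every vertex of valence $1$ is labeled. Isomorphisms are required to preserve labels.
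\end{definition}

A pointed fatgraph without edges has type $(0,1)$ or $(0,2)$. Hence in stable type, $b_i=0$ if and only if $i$ labels a vertex.

We use Strebel's theorem in the following form \cite[Theorems~23.2 and 23.5]{StrQua}, which is also stated in \cite[Section~2.1]{ZvoStr}. Take a curve in $\modm_{g,n}$ and a non-zero $\bb\in\bn^n$, and remove the points $p_i$ with $b_i=0$. On the punctured curve there is exactly one quadratic differential with the following two properties. Its only poles are the remaining points $p_i$, where it has leading term $-b_i^2\,\dd w^2/w^2$ in a local coordinate $w$. The discs swept out by the closed horizontal trajectories around these poles have dense union.

\begin{proposition} \label{th:dessin}
For stable $(g,n)$ and non-zero $\bb\in\bn^n$, we have $N_{g,n}(\bb)=\sum_\Gamma 1/|\Aut\Gamma|$, where $\Gamma$ runs over the pruned pointed fatgraphs of type $(g,n)$ with perimeter vector $\bb$.
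\end{proposition}

\begin{proof}
To a morphism satisfying (C1), (C2) and (C3$^\circ$), attach the graph $f^{-1}[0,1]$. A zero of order $m$ is a vertex of valence $m$, a point over $1$ is the midpoint of an edge, and a pole of order $b_i$ is the centre of a face of perimeter $b_i$. By the Riemann existence theorem, this identifies the tuples $(\Sigma,p_1,\ldots,p_n,f)$ with the fatgraphs in the statement, and it identifies their automorphism groups \cite[Chapters~1 and 2]{LZvGra}. It remains to show that the pointed curve determines $f$, since every automorphism of the pointed curve then preserves $f$.

Consider $\varphi=\dd f^2/(f(1-f))$. It has leading term $-b_i^2\,\dd w^2/w^2$ at a pole $p_i$ of $f$, order $m-2$ at a zero of $f$ of order $m$, and no other zeros or poles. Locally $\varphi=\dd u^2$, where $f=\sin^2(u/2)$. So the preimages of the ellipses with foci $0$ and $1$ are closed horizontal trajectories, and they sweep out the faces. By Strebel's theorem, $\varphi$ depends only on the pointed curve and on $\bb$. Now let $P$ be a point $p_i$ with $b_i=0$. If there is no such point, let $P$ be one of the $4g-4+2n>0$ zeros of $\varphi$. In both cases $f(P)=0$, so $f=\sin^2\left(\frac12\int_P\sqrt\varphi\right)$ near $P$. This determines $f$.
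\end{proof}

\section{Recursion formula} \label{sec:recursion}

For stable $(g,n)$, define the symmetric power series
\[
F_{g,n}=\sum_{\bb\in\bn^n\setminus\{\mathbf 0\}}2^{-\#\{i\,:\,b_i=0\}}\,N_{g,n}(\bb)\,z_1^{b_1}\cdots z_n^{b_n}.
\]
To each variable $z$ we attach
\[
x=z^{-1}+z,\qquad y=z^{-1}-z,\qquad t=\frac{1+z}{1-z},
\]
with matching subscripts. Power series in $z$ are the same as power series in $x^{-1}$, and they include $t$ and $t^{-1}$. All calculations in this section take place in the field of fractions of $\bq[[z_1,\ldots,z_n]]$.

\begin{proposition} \label{th:odd}
Up to an additive constant, $F_{g,n}$ is a Laurent polynomial in $t_1,\ldots,t_n$ that is odd in each variable.
\end{proposition}

Edges are easier to remove if we do not insist on pruning. A pointed fatgraph is \emph{rooted} if the label $1$ is on a face and a corner of that face has been chosen. For all $g\geq0$ and $n\geq1$, let $W_{g,n}(x_1,\ldots,x_n)$ be the sum over rooted pointed fatgraphs of type $(g,n)$, pruned or not, of the weight
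\[
x_1^{-1}\prod_{i\text{ labels a face}}x_i^{-b_i}\prod_{i\text{ labels a vertex}}\frac12.
\]
Put $S=\{2,\ldots,n\}$ and $W_{-1,n}=0$.

\begin{lemma}[Tutte's equation] \label{th:tutte}
Let $\delta_{0,1}=1$, $\delta_{0,2}=\frac12$ and $\delta_{g,n}=0$ otherwise. Then
\begin{equation} \label{eq:tutte}
\begin{split}
x_1W_{g,n}(x_1,x_S)={}&\delta_{g,n}+\sum_{j\in S}\frac{W_{g,n-1}(x_1,x_{S\setminus\{j\}})-W_{g,n-1}(x_j,x_{S\setminus\{j\}})}{x_j-x_1}\\
&-\frac{\partial}{\partial u}W_{g-1,n+1}(x_1,u,x_S)\Big|_{u=x_1}
+\sum_{\substack{g_1+g_2=g\\I\sqcup J=S}}W_{g_1,|I|+1}(x_1,x_I)\,W_{g_2,|J|+1}(x_1,x_J).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The graphs without edges contribute $\delta_{g,n}$ to the left side. In any other graph, delete the edge that follows the root corner along face $1$. All vertices remain and keep their labels.

Suppose that the other side of the edge lies in a face $j\neq1$. The two faces merge into a rooted face of perimeter $k=b_1+b_j-2$. For each pair of positive integers $b_1,b_j$ with sum $k+2$, the edge can be restored in exactly one way. The sum of $x_1^{-b_1}x_j^{-b_j}$ over these pairs is $(x_1^{-k-1}-x_j^{-k-1})/(x_j-x_1)$, which gives the sum over $j$.

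Suppose that both sides lie in face $1$. That face splits into an ordered pair of faces of total perimeter $b_1-2$, each rooted at the corner where the edge was attached, and this step is reversible. If the graph stays connected, its genus drops by one and we obtain the derivative term. Indeed, $-\partial/\partial u$ roots the second face and discards the graphs whose second label is on a vertex. If the graph falls into two components, we obtain the last sum.
\end{proof}

In type $(0,1)$ the lemma reads $xW_{0,1}=1+W_{0,1}^2$, so $W_{0,1}=z$. In every other type, we move the two terms containing $W_{0,1}$ from the last sum to the left side, which becomes $(x_1-2z_1)W_{g,n}=y_1W_{g,n}$. In type $(0,2)$ this gives $y_1W_{0,2}=\frac12+\frac{z_1-z_2}{x_2-x_1}$. Since $2z=x-y$, it follows that
\begin{equation} \label{eq:W02}
W_{0,2}(x_1,x_2)=\frac{1-y_2/y_1}{2(x_1-x_2)}.
\end{equation}

\begin{lemma} \label{th:trees}
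For stable $(g,n)$, we have $W_{g,n}=-\partial F_{g,n}/\partial x_1$.
\end{lemma}

\begin{proof}
From a pointed fatgraph, repeatedly delete an unlabeled vertex of valence $1$ together with its edge. What remains is its largest pruned subgraph containing the labeled vertices. This has the same type, so by stability it has an edge. The original graph is recovered by planting a rooted plane tree, possibly without edges, in each corner. Its automorphisms are those automorphisms of the pruned graph that preserve the assignment of trees.

A corner of face $i$, together with the edge side that follows it, contributes $2k+1$ to the perimeter when it carries a tree with $k$ edges. Summing over the tree gives $W_{0,1}(x_i)=z_i$. By Proposition~\ref{th:dessin} and the orbit-stabiliser theorem, $F_{g,n}$ therefore counts all pointed fatgraphs $\Gamma$ of type $(g,n)$, with a factor $x_i^{-b_i}$ for each face, a factor $\frac12$ for each labeled vertex, and an overall factor $1/|\Aut\Gamma|$. Finally, $-\partial/\partial x_1$ chooses a corner of face $1$, and $\Aut\Gamma$ acts freely on these corners.
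\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:odd}]
Regard $F_{g,n}$ as a function of $t_1,\ldots,t_n$, and let $F'_{g,n}$ be its derivative in the first argument. With $\kappa(t)=(t^2-1)^3/(32t^2)$, the change of variables reads
\[
x-2=\frac{4}{t^2-1},\qquad x+2=\frac{4t^2}{t^2-1},\qquad y=\frac{4t}{t^2-1},\qquad
-\frac{\partial}{\partial x}=y\,\kappa(t)\frac{\partial}{\partial t}.
\]
By Lemma~\ref{th:trees}, we have $W_{g,n}=y_1\kappa(t_1)F'_{g,n}$, and hence $y_1W_{g,n}=\frac12(t_1^2-1)F'_{g,n}$.

It is enough to prove that
\begin{equation} \label{eq:claim}
F'_{g,n}\text{ is a Laurent polynomial that is even in }t_1\text{ and odd in }t_2,\ldots,t_n.
\end{equation}
For then $F'_{g,n}$ has an antiderivative $L$ with respect to $t_1$ which is a Laurent polynomial, odd in every variable. For $i\neq1$, the symmetry of $F_{g,n}$ shows that $\partial(F_{g,n}-L)/\partial t_i$ is a Laurent polynomial that is odd in $t_1$. It is also independent of $t_1$, so it vanishes. Thus $F_{g,n}-L$ is constant.

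We prove \eqref{eq:claim} by induction on $2g-2+n$. For the two base cases, substitute \eqref{eq:W02} into \eqref{eq:tutte} and use $y^2=x^2-4$. This gives
\begin{align*}
y_1W_{1,1}&=-\frac{1}{4y_1}\frac{\dd^2y_1}{\dd x_1^2}=\frac{1}{y_1^4},\\
y_1W_{0,3}&=\frac{y_2y_3}{2}\sum_{i=1}^3\frac{1}{y_i^2\prod_{k\neq i}(x_i-x_k)}
=\frac{y_2y_3}{8}\left(\prod_{i=1}^3\frac{1}{x_i-2}-\prod_{i=1}^3\frac{1}{x_i+2}\right),
\end{align*}
where the middle sum is the second divided difference of $y^{-2}=\frac14\left(\frac1{x-2}-\frac1{x+2}\right)$. Therefore
\begin{equation} \label{eq:base}
F'_{1,1}=\frac{(t_1^2-1)^3}{128\,t_1^4},\qquad F'_{0,3}=\frac1{16}\left(t_2t_3-\frac{1}{t_1^2t_2t_3}\right),
\end{equation}
and both satisfy \eqref{eq:claim}.

Now let $2g-2+n\geq2$. Fix $j\in S$ and abbreviate $W(x)=W_{g,n-1}(x,x_{S\setminus\{j\}})$. The last sum in \eqref{eq:tutte} has two terms containing $W_{0,2}(x_1,x_j)$. By \eqref{eq:W02}, they combine with the $j$th term of the first sum to give
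\[
2W_{0,2}(x_1,x_j)W(x_1)+\frac{W(x_1)-W(x_j)}{x_j-x_1}
=\frac{y_j}{x_j-x_1}\left(\frac{W(x_1)}{y_1}-\frac{W(x_j)}{y_j}\right).
\]
Only stable types now remain on the right side. We have $y_j/(x_j-x_1)=t_j(t_1^2-1)/(t_1^2-t_j^2)$, so division by $y_1^2\kappa(t_1)=\frac12(t_1^2-1)$ turns Tutte's equation into
\begin{equation} \label{eq:rec}
\begin{split}
F'_{g,n}(t_1,t_S)={}&\sum_{j\in S}2t_j\,\frac{\kappa(t_1)F'_{g,n-1}(t_1,t_{S\setminus\{j\}})-\kappa(t_j)F'_{g,n-1}(t_j,t_{S\setminus\{j\}})}{t_1^2-t_j^2}\\
&+\kappa(t_1)\Biggl[\frac{\partial}{\partial u}F'_{g-1,n+1}(t_1,u,t_S)\Big|_{u=t_1}
+\sum_{\substack{g_1+g_2=g\\I\sqcup J=S}}^{\text{stable}}F'_{g_1,|I|+1}(t_1,t_I)\,F'_{g_2,|J|+1}(t_1,t_J)\Biggr].
\end{split}
\end{equation}
The inductive hypothesis applies to every series on the right, and $\kappa$ is an even Laurent polynomial. Each fraction in the first line is a divided difference of a Laurent polynomial in $t^2$. It is therefore a Laurent polynomial which is even in $t_1$ and $t_j$, and odd in the other variables. The factor $2t_j$ makes it odd in $t_j$ as well. The second line is a Laurent polynomial which is even in $t_1$ and odd in $t_2,\ldots,t_n$. This proves \eqref{eq:claim}.
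\end{proof}

\begin{remark}
The recursion of Mulase and Penkava \cite{MPeTop} has the same terms as \eqref{eq:rec}, together with a further sum over $j$ whose $j$th term is independent of $t_j$. That sum destroys oddness. The labeled vertices cancel it, through the term $\delta_{0,2}=\frac12$.
\end{remark}

\begin{corollary} \label{th:quasi}
There are rational numbers $c_{\epsilon,\alpha}$, indexed by $\epsilon\in\{\pm1\}^n$ and $\alpha\in\bn^n$ and almost all zero, such that
\begin{equation} \label{eq:quasi}
N_{g,n}(\bb)=\sum_{\epsilon,\alpha}c_{\epsilon,\alpha}\prod_{i=1}^n\epsilon_i^{b_i}\,b_i^{2\alpha_i}
\qquad\text{for all non-zero }\bb\in\bn^n.
\end{equation}
Here $0^0=1$.
\end{corollary}

\begin{proof}
The operator $z\frac{\dd}{\dd z}=\frac{t^2-1}{2}\frac{\dd}{\dd t}$ reverses the parity of a non-constant polynomial in $t$ and raises its degree by one. Hence
\[
\xi_k(t)=\left(z\frac{\dd}{\dd z}\right)^{2k}\frac t2=\frac12\cdot0^{2k}+\sum_{b\geq1}b^{2k}z^b
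\]
is an odd polynomial of degree $2k+1$. Replacing $t$ by $t^{-1}$ replaces $z$ by $-z$. The functions $\xi_k(t)$ and $\xi_k(t^{-1})$ form a basis for the odd Laurent polynomials. So by Proposition~\ref{th:odd}, the series $F_{g,n}$ differs by a constant from a finite sum $\sum c_{\epsilon,\alpha}\prod_i\xi_{\alpha_i}(t_i^{\epsilon_i})$. Compare the coefficients of $z_1^{b_1}\cdots z_n^{b_n}$. Each vanishing $b_i$ contributes a factor $\frac12$ to both sides, and what is left is \eqref{eq:quasi}.
\end{proof}

\begin{example} \label{ex:base}
We have $\xi_0=\frac12t$ and $\xi_1=\frac14(t^3-t)$. Up to constants, integration of \eqref{eq:base} gives
\[
F_{0,3}=\frac1{16}\left(t_1t_2t_3+\frac1{t_1t_2t_3}\right),\qquad
F_{1,1}=\frac1{384}\left(t_1^3-9t_1-9t_1^{-1}+t_1^{-3}\right).
\]
So $N_{0,3}(\bb)=1$ when $b_1+b_2+b_3$ is even, and $N_{1,1}(b)=\frac1{48}(b^2-4)$ when $b$ is even.
\end{example}

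\section{Euler characteristics and intersection numbers} \label{sec:coeff}

Put $d=3g-3+n$ and $|\alpha|=\sum\alpha_i$. Let $\fat$ be the finite set of fatgraphs of genus $g$ with $n$ labeled faces and with all valences at least $3$. Such a graph has at most $2d+n$ edges, with equality exactly when it is trivalent. Write $e'$ and $e''$ for the labels of the faces on the two sides of an edge $e$.

The space $\modm_{g,n}\times\mathbb R_+^n$ decomposes into the orbifold cells $\mathbb R_+^{E(\Gamma)}/\Aut\Gamma$ for $\Gamma\in\fat$ \cite{HarVir,KonInt}. Hence
\begin{equation} \label{eq:chi}
\chi(\modm_{g,n})=\sum_{\Gamma\in\fat}\frac{(-1)^{|E(\Gamma)|-n}}{|\Aut\Gamma|}.
\end{equation}
Kontsevich's main identity \cite[Section~3]{KonInt} states that
\begin{equation} \label{eq:kon}
\sum_{\substack{\Gamma\in\fat\\\text{trivalent}}}\frac1{|\Aut\Gamma|}\prod_{e\in E(\Gamma)}\frac1{\lambda_{e'}+\lambda_{e''}}
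=\frac1{2^{2g-2+n}}\sum_{|\alpha|=d}\left(\int_{\M_{g,n}}\psi_1^{\alpha_1}\cdots\psi_n^{\alpha_n}\right)\prod_{i=1}^n\frac{(2\alpha_i-1)!!}{\lambda_i^{2\alpha_i+1}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
The right side of \eqref{eq:quasi} is a quasi-polynomial. We must find its value at $\mathbf 0$ and its terms of top degree.

Let $\eta_k(z)=\sum_{b\geq1}b^{2k}z^b=\xi_k(t)-\xi_k(1)$, a rational function whose only pole is $z=1$. We compute $\sum N_{g,n}(\bb)z_1^{b_1}\cdots z_n^{b_n}$ over \emph{positive} $\bb$ in two ways. The first is to use \eqref{eq:quasi}. For the second, erase the vertices of valence $2$ from the graphs in Proposition~\ref{th:dessin}. By stability, this leaves a graph in $\fat$ with an arbitrary positive integer length on each edge. Summing over the lengths gives an identity of rational functions,
\begin{equation} \label{eq:two}
\sum_{\epsilon,\alpha}c_{\epsilon,\alpha}\prod_{i=1}^n\eta_{\alpha_i}(\epsilon_iz_i)
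=\sum_{\Gamma\in\fat}\frac1{|\Aut\Gamma|}\prod_{e\in E(\Gamma)}\frac{z_{e'}z_{e''}}{1-z_{e'}z_{e''}}.
\end{equation}

\emph{The value at $\mathbf 0$.} Let $z_1=\cdots=z_n\to\infty$, so that $t_i\to-1$. Since $\xi_k$ is odd, $\eta_k(\infty)=-2\xi_k(1)$, which is $-1$ for $k=0$ and $0$ otherwise. So the left side of \eqref{eq:two} tends to $(-1)^n\sum_\epsilon c_{\epsilon,\mathbf 0}$. Each edge factor on the right tends to $-1$. By \eqref{eq:chi}, we obtain $\sum_\epsilon c_{\epsilon,\mathbf 0}=\chi(\modm_{g,n})=N_{g,n}(\mathbf 0)$. Thus \eqref{eq:quasi} holds on all of $\bn^n$.

\emph{The top degree.} Let $D\geq d$ be minimal such that $c_{\epsilon,\alpha}=0$ whenever $|\alpha|>D$. Fix $\sigma\in\{\pm1\}^n$ and positive numbers $\lambda_i$. Substitute $z_i=\sigma_i\exp(-s\lambda_i)$ into \eqref{eq:two}, multiply by $s^{2D+n}$, and let $s\to0^+$. We have $\eta_k(\exp(-s))\sim(2k)!\,s^{-2k-1}$, while $\eta_k(-\exp(-s))$ stays bounded. So the left side tends to
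\begin{equation} \label{eq:limit}
\sum_{|\alpha|=D}c_{\sigma,\alpha}\prod_{i=1}^n\frac{(2\alpha_i)!}{\lambda_i^{2\alpha_i+1}}.
\end{equation}
On the right, the factor of an edge $e$ is asymptotic to $s^{-1}(\lambda_{e'}+\lambda_{e''})^{-1}$ if $\sigma_{e'}=\sigma_{e''}$, and is bounded otherwise. There are at most $2d+n$ edges. If $D>d$, then \eqref{eq:limit} would vanish for all $\sigma$ and $\lambda$, contrary to minimality. Hence $D=d$.

A graph now survives in the limit exactly when it is trivalent and $\sigma$ agrees on the two sides of every edge. As the surface is connected, the second condition means that $\sigma=\pm(1,\ldots,1)$. For these two values, \eqref{eq:limit} equals the left side of \eqref{eq:kon}, and for all other $\sigma$ it is zero. Since $(2k)!=2^kk!\,(2k-1)!!$, we conclude that for $|\alpha|=d$,
\[
c_{\pm(1,\ldots,1),\alpha}=\frac1{2^{5g-5+2n}\,\alpha_1!\cdots\alpha_n!}\int_{\M_{g,n}}\psi_1^{\alpha_1}\cdots\psi_n^{\alpha_n},
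\]
and the other $c_{\sigma,\alpha}$ vanish. When $\sum b_i$ is even, the two contributions to \eqref{eq:quasi} add up to \eqref{eq:top}. These coefficients are not all zero, because the left side of \eqref{eq:kon} is positive. So the degree is exactly $d$.
\end{proof}

\section{Stratification of \texorpdfstring{$\M_{g,n}$}{the compactified moduli space}} \label{sec:strat}

The dual graph $G$ of a stable curve has a vertex for each component of the normalisation, an edge for each node, and a tail for each labeled point. Its automorphisms permute vertices and half-edges, preserving the genera and fixing the tails. The curves with dual graph $G$ form the stratum
\[
\modm_G=\Bigl[\prod_{v\in V(G)}\modm_{h(v),n(v)}\Big/\Aut G\Bigr],
\]
of dimension $3g-3+n-|E(G)|$, and these finitely many strata partition $\M_{g,n}$ \cite[Chapter~XII]{ACG}. The orbifold Euler characteristic is additive over strata and multiplicative over products. Taking the quotient by a finite group divides it by the order of the group.

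\begin{proof}[Proof of Theorem~\ref{th:sum}]
Let $\Sigma$ have dual graph $G$, and give each branch of a node the value $b=0$. Suppose that $f$ satisfies (C1), (C2) and (C3), and restrict it to the component $\Sigma_v$ of the normalisation. If $I(v)$ is non-empty, the restriction satisfies (C1), (C2) and (C3$^\circ$) for the vector $(\bb_{I(v)},\mathbf 0)$. If $I(v)$ is empty, the restriction has no pole and vanishes at a branch of a node, so it is identically zero. Conversely, any such morphisms on the components vanish at all branches of nodes. They therefore glue to a morphism on $\Sigma$ satisfying (C1), (C2) and (C3). Hence
\[
\overline{\z}_{g,n}(\bb)\cap\modm_G=\Bigl[\prod_{v\in V(G)}\z_{h(v),n(v)}(\bb_{I(v)},\mathbf 0)\Big/\Aut G\Bigr].
\]
Take Euler characteristics and sum over $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Symmetry follows by permuting the labeled points. By Theorem~\ref{th:smooth}, the summand of $G$ in \eqref{eq:sum} is a quasi-polynomial on $\bn^n$ of degree at most
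\[
\sum_{v\in V(G)}\bigl(3h(v)-3+n(v)\bigr)=3g-3+n-|E(G)|.
\]
So $\N_{g,n}$ is a quasi-polynomial, and its terms of degree $3g-3+n$ come from the graph without edges. That graph contributes $N_{g,n}$, whose top degree coefficients are \eqref{eq:top}. Finally, the value of the quasi-polynomial at $\bb=\mathbf 0$ is
\[
\sum_G\frac1{|\Aut G|}\prod_{v\in V(G)}\chi(\modm_{h(v),n(v)})=\sum_G\chi(\modm_G)=\chi(\M_{g,n}).\qedhere
\]
\end{proof}

\begin{example}
The space $\M_{1,1}$ has two strata, and the dual graph of the nodal one has two automorphisms. For even $b$, Example~\ref{ex:base} gives
\[
\N_{1,1}(b)=N_{1,1}(b)+\tfrac12N_{0,3}(b,0,0)=\tfrac1{48}(b^2+20).
\]
This agrees with $\int_{\M_{1,1}}\psi_1=\frac1{24}$ and $\chi(\M_{1,1})=\frac5{12}$.
\end{example}

\end{document}
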